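# Singularities of Universal Adjoints via Coordinate Restrictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Telen determined the singular locus of the universal adjoint hypersurface of a polygon under a genericity assumption. We derive his theorem from one identity, which forces the terms of the adjoint to alternate in sign at a singular point. The same argument settles the non-generic case. We also give short proofs of his theorems on linear spaces in universal adjoints and on smoothness of Warren's adjoint.

## 1 Introduction

Consider a complete simplicial fan $\Sigma$ in $\mathbb R^d$ with $n$ rays, and an $n\times d$ matrix $U$ whose rows $u_\rho$ generate these rays. Telen [Tel] attaches to these data the *toric amplitude* and its numerator, the *universal adjoint*:

$$
{\rm Amp}_\Sigma(x)=\sum_{\sigma\in\Sigma(d)}\frac{|\det U_\sigma|}{\prod_{\rho\in\sigma(1)}x_\rho},
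\qquad
{\rm Adj}_\Sigma(x)=\sum_{\sigma\in\Sigma(d)}|\det U_\sigma|\prod_{\rho\notin\sigma(1)}x_\rho. \tag{1}
$$

The form ${\rm Adj}_\Sigma$ has degree $n-d$ and cuts out a hypersurface $\mathcal A_\Sigma\subset\mathbb P^{n-1}$.

The result we regard as the main theorem of [Tel] is Theorem 7.11, about the normal fan of an $n$-gon. Under an explicit genericity condition, it describes ${\rm Sing}(\mathcal A_\Sigma)$, bounds its dimension by $n-4$, and shows that $\mathcal A_\Sigma$ is irreducible. This note gives a simpler proof, whose idea is visible for $n=5$.

**Example 1.1.** The fan with ray generators $e_1,\ e_2,\ e_2-e_1,\ -e_1,\ -e_2$ has universal adjoint

$$
F=t_1+t_2+t_3+t_4+t_5=x_3x_4x_5+x_1x_4x_5+x_1x_2x_5+x_1x_2x_3+x_2x_3x_4 .
$$

We have $F-x_2\,\partial F/\partial x_2=t_1+t_2$, and cyclically so. At a singular point this gives $t_1=-t_2=t_3=-t_4=t_5=-t_1$, so all five terms vanish. Two non-adjacent coordinates must then be zero, say $x_1=x_3=0$. The remaining equations $x_4(x_2+x_5)=x_5(x_2+x_4)=0$ have four solutions: three coordinate points and $(0:1:0:-1:-1)$. Rotating the indices produces the ten nodes of the Segre cubic, as in [Tel, Section 2.2]. ◇

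**Related work.** The proof in [Tel] starts from a restriction formula for star fans and a monomial map to an auxiliary toric variety $Y_\Sigma$. It finds the rank of an $n\times n$ matrix $M$ by diagonalizing a circulant matrix with roots of unity. It then tests the kernel of $M$ against the binomial equation of $Y_\Sigma$. Our proof needs none of these tools. It does share Telen's use of the expressions $x_i\,\partial F/\partial x_i$ and his deduction of irreducibility from the dimension bound, and the alternating signs appear in his kernel vector. The simplification comes from subtracting $x_i\,\partial F/\partial x_i$ from $F$. This leaves two terms instead of $n-2$, and their sum is a product of linear forms.

Expanding a polynomial with squarefree terms in one of its variables is a standard device, known as deletion–contraction in the study of graph and configuration hypersurfaces [AM, DSW]. Adjoints of polytopes go back to Warren [War], and Kohn and Ranestad [KR] characterized them by interpolation. Qu [Qu, Section 6.1] treats smoothness of the adjoint curve directly when the edge normals are generic, and [Qu, Lemma 3.3] contains a planar counterpart of our factorization. In higher dimensions, adjoints are typically singular [BKP].

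**Outline and contributions.** Section 2 proves the main theorem (Theorem 2.1) and can be read on its own. It also finds the singular locus when the genericity condition fails (Proposition 2.2).

The remaining sections cover the other three theorems of [Tel]. Theorem 3.1 replaces an induction and a perturbation of the fan by a cancellation across walls. That cancellation is Warren's idea [War]; see also [Gae, Theorem 2.3]. For Theorems 3.2 and 4.1 we follow Telen's strategy and only strip away auxiliary results. Corollary 4.2 shows that generic smoothness of the adjoint curve holds for every polygonal fan, which removes the hypothesis from [Tel, Corollary 7.14]. No proof below depends on a result of [Tel].

**Notation.** The set $\Sigma(k)$ consists of the cones of dimension $k$. A cone $\sigma$ has ray set $\sigma(1)$, and $U_\sigma$ is formed by the corresponding rows of $U$. A *primitive collection* is a minimal set of rays that is not the ray set of a cone. Varieties are complex, $V(\cdot)$ is a projective zero set, and $\dim\emptyset=-1$. The singular locus ${\rm Sing}(\mathcal A_\Sigma)$ is the set where ${\rm Adj}_\Sigma$ and all its partial derivatives vanish.

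## 2 Singular locus

In this section $\Sigma$ is the normal fan of a convex $n$-gon. For a triangle, $\mathcal A_\Sigma$ is a line in $\mathbb P^2$ and there is nothing to prove, so let $n\ge4$. Number the rays counterclockwise, with indices modulo $n$, and put $a_i=|\det(u_i,u_{i+1})|>0$. Then

$$
F:={\rm Adj}_\Sigma=t_1+\cdots+t_n,\qquad t_i=a_i\prod_{k\ne i,\,i+1}x_k .
$$

The primitive collections are the $n(n-3)/2$ pairs $\{i,j\}$ of distinct, non-adjacent indices. For such a pair, define

$$
\ell_i=a_{i-1}x_{i+1}+a_ix_{i-1},\qquad
g_{ij}=\ell_i\prod_{k\notin\{i-1,\,i,\,i+1,\,j\}}x_k,\qquad
S_{ij}=V(x_i,\,x_j,\,g_{ij},\,g_{ji}).
$$

Up to a constant, $\ell_i$ is the universal adjoint of the $i$-th edge. Indeed, $u_{i+1}$ and $u_{i-1}$ have coordinates $a_i$ and $-a_{i-1}$ on the line $\mathbb R^2/\mathbb Ru_i$. Thus the equations of $S_{ij}$ are exactly those used in [Tel, Theorem 7.11].

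We call the fan *exceptional* if

$$
4\mid n\qquad\text{and}\qquad a_1a_3\cdots a_{n-1}=a_2a_4\cdots a_n .
$$

**Theorem 2.1** ([Tel, Theorem 7.11]). *If $\Sigma$ is not exceptional, then*

1. *${\rm Sing}(\mathcal A_\Sigma)=\bigcup S_{ij}$, where the union is over all non-adjacent pairs $\{i,j\}$;*
2. *$\dim{\rm Sing}(\mathcal A_\Sigma)\le n-4$, and $\mathcal A_\Sigma$ is irreducible.*

*Proof.* Since $F$ has degree one in $x_i$, subtracting $x_i\,\partial F/\partial x_i$ leaves the terms that omit $x_i$:

$$
F-x_i\frac{\partial F}{\partial x_i}\;=\;t_{i-1}+t_i\;=\;\ell_i\prod_{k\notin\{i-1,\,i,\,i+1\}}x_k . \tag{2}
$$

Let $x$ be a singular point. By (2), we have $t_i(x)=-t_{i-1}(x)$ for all $i$.

Suppose these numbers are nonzero. They alternate around the cycle, so $n$ is even. No coordinate of $x$ vanishes, so (2) gives $a_{i-1}x_{i+1}=-a_ix_{i-1}$. Multiplying these equations for $i=2,4,\dots,n$ and cancelling $x_1x_3\cdots x_{n-1}$ yields

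$$
a_1a_3\cdots a_{n-1}=(-1)^{n/2}\,a_2a_4\cdots a_n .
$$

As the $a_i$ are positive, $\Sigma$ is exceptional, a contradiction.

Hence every $t_i(x)$ is zero. This says that $\{k:x_k=0\}$ is not contained in any set $\{i,i+1\}$. Since $n\ge4$, it contains a non-adjacent pair $\{i,j\}$.

For any such pair, no term of $F$ omits both $x_i$ and $x_j$. So (2) gives

$$
F=x_j\,g_{ij}+x_i\,g_{ji}+x_ix_j\,h
$$

for some polynomial $h$. Along $V(x_i,x_j)$ we therefore have $F=0$ and $dF=g_{ij}\,dx_j+g_{ji}\,dx_i$. The singular points on $V(x_i,x_j)$ are thus exactly the points of $S_{ij}$, which proves part 1.

The polynomial $g_{ij}$ is nonzero and involves neither $x_i$ nor $x_j$. Hence $S_{ij}$ is a proper subvariety of $V(x_i,x_j)\simeq\mathbb P^{n-3}$, and the dimension bound follows. Finally, a factorization $F=GH$ into nonconstant forms would put $V(G,H)$, of dimension at least $n-3$, inside the singular locus. ∎

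The case excluded in this proof contributes a single line.

**Proposition 2.2.** *If $\Sigma$ is exceptional, then $L=V(\ell_1,\dots,\ell_n)$ is a line and ${\rm Sing}(\mathcal A_\Sigma)=L\cup\bigcup S_{ij}$. Consequently, part 2 of Theorem 2.1 holds for every polygon with $n\ge5$.*

*Proof.* The previous proof shows that each $S_{ij}$ is contained in the singular locus, and that all other singular points lie on $L$.

The equations of $L$ are the recursion $x_{i+1}=-(a_i/a_{i-1})\,x_{i-1}$. Since $\Sigma$ is exceptional, it closes up after one turn on both the odd and the even indices. So $x_1$ and $x_2$ are free, and $L$ is a line whose general point has no zero coordinate. On $L$, identity (2) gives $t_{i-1}+t_i=0$ for all $i$. Summing over even $i$ gives $F=0$, and then $x_i\,\partial F/\partial x_i=0$ for all $i$. Thus the general point of $L$ is singular, and hence so is every point.

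For $n\ge5$ we have $\dim L=1\le n-4$, so the last paragraph of the previous proof applies. ∎

**Example 2.3.** For an octagon with all $a_i=1$, the line $L$ consists of the points $(s:t:-s:-t:s:t:-s:-t)$. This explains the extra line observed in [Tel, Example 7.12]. For an exceptional quadrilateral we have $a_4F=(a_3x_1+a_4x_3)(a_4x_2+a_1x_4)$, so the bound $n\ge5$ is needed. ◇

## 3 Linear spaces

We now let $\Sigma$ be any complete simplicial fan in $\mathbb R^d$. A *wall* is a cone $\tau\in\Sigma(d-1)$. It is a face of exactly two maximal cones, which lie on opposite sides of its span.

**Theorem 3.1** ([Tel, Theorem 3.10]). *We have ${\rm Adj}_\Sigma(Uy)=0$ for all $y\in\mathbb C^d$.*

*Proof.* By Zariski density, we may assume that $y$ is real and that all $x_\rho=u_\rho\cdot y$ are nonzero. Pick $w\in\mathbb R^d$ with $w\cdot y=1$. For each $\sigma\in\Sigma(d)$, expand $w=\sum_{\rho\in\sigma(1)}\lambda_{\sigma,\rho}u_\rho$. Then $\sum_{\rho\in\sigma(1)}\lambda_{\sigma,\rho}x_\rho=1$, and so

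$$
{\rm Amp}_\Sigma(x)=\sum_{\sigma\in\Sigma(d)}\ \sum_{\rho\in\sigma(1)}\frac{|\det U_\sigma|\,\lambda_{\sigma,\rho}}{\prod_{\eta\in\sigma(1)\setminus\{\rho\}}x_\eta}.
$$

Group the summands by the wall $\tau$ with rays $\sigma(1)\setminus\{\rho\}$. Let $D_\tau(v)$ be the determinant of the generators of $\tau$, in a fixed order, followed by $v$. Then $D_\tau(w)=\lambda_{\sigma,\rho}D_\tau(u_\rho)$, so the numerator equals ${\rm sign}(D_\tau(u_\rho))\,D_\tau(w)$. The two maximal cones containing $\tau$ give opposite signs and the same denominator. All summands therefore cancel in pairs. ∎

For a set of rays $J$, put $\Lambda_J=V(x_\rho:\rho\in J)$. Let $\tau$ be a wall, and let $\sigma,\sigma'$ be the maximal cones obtained from it by adding the rays $\rho,\rho'$. Define the $(n-d-1)$-plane

$$
K_\tau=\Lambda_{\tau(1)}\cap V\big(|\det U_\sigma|\,x_{\rho'}+|\det U_{\sigma'}|\,x_\rho\big).
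$$

For the normal fan of a simple polytope, walls correspond to edges $e$, and $K_\tau$ is the space denoted $\Lambda_e\cap H_e$ in [Tel]. The next statement is then [Tel, Theorem 5.6].

**Theorem 3.2.** *A form $f$ of degree $n-d$ vanishes on $\Lambda_J$ for all primitive collections $J$, and on $K_\tau$ for all walls $\tau$, if and only if it is a scalar multiple of ${\rm Adj}_\Sigma$.*

*Proof.* Vanishing on $\Lambda_J$ means that each monomial of $f$ involves a variable from $J$. This holds for all primitive $J$ exactly when the variables omitted by each monomial index the rays of a cone. A cone has at most $d$ rays. A monomial of degree $n-d$ omits at least $d$ variables, with equality only if it is squarefree. So the first condition says that

$$
f=\sum_{\sigma\in\Sigma(d)}c_\sigma\,|\det U_\sigma|\prod_{\eta\notin\sigma(1)}x_\eta,\qquad c_\sigma\in\mathbb C .
$$

On $\Lambda_{\tau(1)}$, only the terms of $\sigma$ and $\sigma'$ survive. Their sum is $c_\sigma|\det U_\sigma|\,x_{\rho'}+c_{\sigma'}|\det U_{\sigma'}|\,x_\rho$ times a monomial in the remaining variables. It vanishes on $K_\tau$ if and only if $c_\sigma=c_{\sigma'}$. A generic segment between two maximal cones changes cones only by crossing walls. Hence the second condition says that all $c_\sigma$ are equal. ∎

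## 4 Dual volumes and smoothness

Let $\Sigma$ be the normal fan of a simple $d$-dimensional polytope. Its *type cone* is the open set of $z\in\mathbb R^n$ for which $P_z=\{y:Uy+z\ge0\}$ has normal fan $\Sigma$. For such $z$, Warren's adjoint ${\rm adj}_{P_z}(y)$ is the normalized volume of the polar $(P_z-y)^\circ$, multiplied by $\prod_\rho(u_\rho\cdot y+z_\rho)$.

For $y$ in the interior of $P_z$ and $x=Uy+z$, this polar is triangulated by the simplices with vertices $0$ and $u_\rho/x_\rho$, $\rho\in\sigma(1)$. Their normalized volumes are the terms of ${\rm Amp}_\Sigma(x)$. We recover the known formula (compare [GLX, Section 2] and [Tel, Lemma 4.4])

$$
{\rm adj}_{P_z}(y)={\rm Adj}_\Sigma(Uy+z). \tag{3}
$$

By Theorem 3.1, this polynomial has degree at most $n-d-1$.

We use the algebraic form of Sard's theorem [Har, Proposition III.10.6]. For a morphism from a smooth complex variety to $\mathbb C^m$, the points where the differential is not surjective map into a proper closed subvariety of $\mathbb C^m$.

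**Theorem 4.1** ([Tel, Theorem 7.13]). *If $\dim{\rm Sing}(\mathcal A_\Sigma)<n-d-1$, then $\{y\in\mathbb C^d:{\rm adj}_{P_z}(y)=0\}$ is smooth for generic $z$ in the type cone.*

*Proof.* Let $X\subset\mathbb C^n$ be the zero set of ${\rm Adj}_\Sigma$, and let $X_0\subset X$ be the set where its gradient also vanishes. By assumption, $\dim X_0<n-d$. Consider the projection $\pi:\mathbb C^n\to\mathbb C^n/U\mathbb C^d\simeq\mathbb C^{n-d}$. Both $\pi(X_0)$ and the critical values of $\pi$ on $X\setminus X_0$ lie in a proper closed subvariety $B$. We take $\pi(z)\notin B$, which excludes a proper algebraic subset of $\mathbb R^n$.

If $x=Uy+z$ lies on $X$, then $\pi(x)\notin B$. So $x\notin X_0$, and $\pi$ maps the tangent hyperplane $T_xX$ onto $\mathbb C^{n-d}$. This hyperplane therefore does not contain $\ker\pi=U\mathbb C^d$. By (3), the gradient of ${\rm adj}_{P_z}$ at $y$ is nonzero. ∎

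**Corollary 4.2.** *Let $\Sigma$ be the normal fan of any convex polygon. For generic $z$ in its type cone, the curve $\{y\in\mathbb C^2:{\rm adj}_{P_z}(y)=0\}$ is smooth.*

*Proof.* For $n\le4$, the adjoint is a nonzero polynomial of degree at most one. For $n\ge5$, Theorem 2.1 and Proposition 2.2 give $\dim{\rm Sing}(\mathcal A_\Sigma)\le n-4$, so Theorem 4.1 applies. ∎
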